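\documentclass[reqno]{amsart}
\usepackage[a4paper,hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\FTAP}{F_{\mathrm{TAP}}}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Bray-Moore determinant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
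Counting the TAP states of the Sherrington-Kirkpatrick model requires the expected modulus of the determinant of a conditioned random Hessian. Belius, Concetti and Genovese proved that at exponential scale it is given by the formula of Bray and Moore, times a prefactor due to an outlier. We give a short, self-contained proof of their theorem, using only the first two moments of the determinant. The error term improves from $N^{-1/120}$ to $N^{-1/2}$, and we obtain two-sided bounds at every non-zero point of the open cube.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The Kac-Rice formula expresses the mean number of critical points of a random function through the expected modulus of the determinant of its Hessian. The modulus is the main obstacle, and it is usually handled by a study of the spectrum \cite{ABC,BBM}. This paper concerns the determinant met by Bray and Moore \cite{BM} in their count of the metastable states of the Sherrington-Kirkpatrick model. We show that for this determinant no analysis of the random spectrum is needed: removing the modulus gives the lower bound, and squaring gives the upper bound.

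Fix $\beta>0$ and $h\in\R$, and let $J_{ij}$, $i,j\in[N]$, be independent standard Gaussians. The free energy of Thouless, Anderson and Palmer \cite{TAP} is
\begin{equation}\label{eq:FTAP}
\FTAP(m):=\frac{\beta}{\sqrt N}\sum_{i,j\in[N]}J_{ij}m_im_j+h\sum_{i=1}^Nm_i+\ent(m)+\frac{N\beta^2}{2}(1-Q)^2,\qquad m\in(-1,1)^N,
\end{equation}
where $Q=Q(m):=\|m\|_2^2/N$ and $\ent(m)$ is the total entropy of independent signs with means $m_i$. The matrix $W:=\beta(J+J^T)/\sqrt N$ is a GOE with $\E[W_{ij}^2]=2\beta^2(1+\delta_{ij})/N$ (see Remark \ref{rmk:norm} on this normalisation), and
\begin{align}
\nabla\FTAP(m)&=Wm+h-\atanh m-2\beta^2(1-Q)m,\label{eq:grad}\\
\nabla^2\FTAP(m)&=W-D_N(m)+\frac{4\beta^2}{N}mm^T,\label{eq:hess}
\end{align}
with
\[
D_N(m):=\diag\big(\{(1-m_i^2)^{-1}+2\beta^2(1-Q)\}_{i\in[N]}\big).
\]
The quantity entering the Kac-Rice formula is the Gaussian conditional expectation
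\[
\cE(m):=\E\big[\,|\det\nabla^2\FTAP(m)|\ \big|\ \nabla\FTAP(m)=0\,\big],\qquad m\neq0.
\]
Bray and Moore predicted that $\frac1N\log\cE(m)$ is asymptotic to
\begin{equation}\label{eq:Ups}
\Upsilon(\beta,m):=\min_{g\leq1-Q}\Big(\beta^2g^2+\frac1N\sum_{i=1}^N\log\big((1-m_i^2)^{-1}+2\beta^2(1-Q)-2\beta^2g\big)\Big).
\end{equation}
Their computation discards both the modulus and the rank-one term of \eqref{eq:hess}, and these steps were long debated, see \cite{Ple,Kur,ABM}. Belius, Concetti and Genovese \cite[Theorem 1.1]{BCG} proved the prediction and found a correction to it, which is expressed through
\begin{equation}\label{eq:v}
v:=\atanh m-h+2\beta^2(1+Q)m-D_N(m)m,\qquad
\kappa(m):=\frac{\|v\|_2^2}{\|m\|_2^2}+\frac{|(m,v)|}{\|m\|_2^2}-\frac{(m,v)^2}{\|m\|_2^4}.
\end{equation}
We prove their theorem in the following stronger form, with the convention $\log0=-\infty$.

\begin{theorem}\label{thm:main}
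For all $\beta>0$, $h\in\R$, $N\geq1$ and $m\in(-1,1)^N\setminus\{0\}$,
\begin{equation}\label{eq:main}
\frac{\beta}{\beta+2}\,\frac{\kappa(m)\,e^{N\Upsilon(\beta,m)}}{N^2\|D_N(m)\|_{\rm op}^4}\ \leq\ \cE(m)\ \leq\ N^{3/2}\kappa(m)\,e^{N\Upsilon(\beta,m)}.
\end{equation}
Moreover the following hold.
\begin{itemize}
\item[(i)] Let $\alpha>0$ and $c:=4\alpha+2+4\log(1+2\beta^2)+\log(1+2/\beta)$. If $\kappa(m)>0$ and
\begin{equation}\label{eq:cutoff}
\max_{i\in[N]}|m_i|\leq1-e^{-\alpha\sqrt N},
\end{equation}
then
\[
\Big|\frac1N\log\cE(m)-\Upsilon(\beta,m)-\frac1N\log\kappa(m)\Big|\leq\frac{c}{\sqrt N}.
\]
\item[(ii)] For each $N$ the inequality $\kappa(m)>0$ fails at only finitely many $m$. At these points $\kappa(m)=0$, and $\det\nabla^2\FTAP(m)=0$ almost surely given $\nabla\FTAP(m)=0$.
\item[(iii)] Whether or not \eqref{eq:cutoff} holds,
\[
\frac1N\log\cE(m)\leq\frac1N\log\kappa(m)+\log(2+4\beta^2)-\frac1N\sum_{i=1}^N\log(1-m_i^2).
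\]
\end{itemize}
\end{theorem}

Parts (i)--(iii) correspond to the three assertions of \cite[Theorem 1.1]{BCG}. The first is stated there with rate $N^{-1/120}$. The third is stated for $m$ violating \eqref{eq:cutoff}, in the form
\begin{equation}\label{eq:theirs}
\frac1N\log\cE(m)\leq\frac1N\log\kappa(m)+2\log\big(16\beta(1+\beta^2)\big)-\frac{17}N\sum_{i=1}^N\log(1-m_i^2),
\end{equation}
and is treated for large $N$ in \cite[Proposition 6.13]{BCG}. Part (iii) implies \eqref{eq:theirs} for every $N$ when $\beta\geq1/11$. For very small $\beta$ the constant in \eqref{eq:theirs} needs correcting, since it tends to $-\infty$. We show in Proposition \ref{prop:constant} that \eqref{eq:theirs} is true for large $N$ exactly when $\beta\geq\beta_0\approx0.0624$. Part (iii) is a replacement valid for all $\beta$.

The first rigorous result on $\cE(m)$ was an upper bound of Fan, Mei and Montanari \cite{FMM}. The proof in \cite{BCG} builds on it and on the general method of Ben Arous, Bourgade and McKenna \cite{BBM}. It regularises the logarithm, applies concentration of measure, compares the spectral measure with a free convolution, controls the eigenvalues near zero, and identifies the logarithmic potential of the free convolution with \eqref{eq:Ups}. The last step was later put in a general framework in \cite{BCG2}. Chen, Lu and Sen \cite{CLS} follow a similar route for unbounded diagonal matrices, by means of a truncation and a Wegner estimate. Boursier \cite{Bou1,Bou2} obtains determinant asymptotics at exponential scale for the generalised TAP free energy.

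We replace all of these steps by the following inequality, which goes directly from the determinant to the variational formula.

\begin{theorem}\label{thm:GOE}
Let $n\geq0$, $s>0$, and let $W$ be an $n\times n$ GOE with $\E[W_{ij}^2]=s(1+\delta_{ij})$. Let $D$ be a deterministic real symmetric $n\times n$ matrix and $\bar y$ a real number such that
\begin{equation}\label{eq:A}
D-\bar y\ \text{ is positive definite}\qquad\text{and}\qquad s\Tr(D-\bar y)^{-1}\leq\bar y.
\end{equation}
Set
\begin{equation}\label{eq:Phi}
\Phi(D):=\min_{y\leq\bar y}\Big(\frac{y^2}{2s}+\log\det(D-y)\Big).
\end{equation}
Then the minimum is attained in $[0,\bar y]$, and
\begin{equation}\label{eq:GOE}
e^{\Phi(D)}\leq\E\det(D-W)\leq\E|\det(D-W)|\leq\big(\E\det(D-W)^2\big)^{1/2}\leq(n+1)^{3/2}e^{\Phi(D)}.
\end{equation}
\end{theorem}

The Onsager term in \eqref{eq:FTAP} is exactly what makes $D_N(m)$ satisfy \eqref{eq:A}, for every $m$. Theorem \ref{thm:GOE} needs no bound on $\|D\|_{\rm op}$. On the other hand it does not cover the general matrices of the auxiliary result \cite[Theorem 1.2]{BCG}, which we neither use nor reprove.

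Our tools are classical. Expected characteristic polynomials were identified with matching polynomials by Godsil and Gutman \cite{GG}, and the induction on ratios of matching polynomials is the method of Heilmann and Lieb \cite{HL}. Second moments of characteristic polynomials of real symmetric matrices are computed in \cite{BH,Kos}, and by counting cycles of permutations in \cite[Appendix A]{TV}. Recently Koehler and Leung \cite{KL} have used second moment expansions with matching ratios for Wigner matrices, and Han and Song \cite{HS} have used second moments and matching polynomials for non-Hermitian matrices. The point specific to this paper is to run the Heilmann-Lieb induction along the minimisers of \eqref{eq:Phi} for all principal submatrices. This gives the Bray-Moore functional as a lower bound with no error, and it also controls the second moment. From \cite[Section 6]{BCG} we take the block form of the conditioned Hessian and the idea of counting the zeros of $v$ along analytic branches. Both arguments are given in full below.

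Section \ref{sect:moments} computes the two moments, and Section \ref{sect:GOE} proves Theorem \ref{thm:GOE}. In Section \ref{sect:minors} we apply it to submatrices of $D_N(m)$. The proof of Theorem \ref{thm:main} is completed in Section \ref{sect:main}.

\subsection{Notation}
We write $[n]:=\{1,\dots,n\}$, $(\cdot,\cdot)$ for the Euclidean inner product, and $\ii$ for the imaginary unit. Scalar functions act on vectors coordinatewise, and $D-y$ means $D-yI$. A GOE of variance $s$ is a symmetric matrix whose entries $W_{ij}$, $i\leq j$, are independent centred Gaussians of variance $s(1+\delta_{ij})$. Its law is invariant under orthogonal conjugation and under $W\mapsto-W$. We denote by $M^{(k)}$ the matrix $M$ with its first $k$ rows and columns deleted. The empty matrix has determinant $1$, and $\Sym(S)$ is the set of permutations of $S$.

\section{Matching polynomials and moments of the determinant}\label{sect:moments}

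Let $D=\diag(d_1,\dots,d_n)$ and let $W$ be a GOE of variance $s$. A matching of $S\subseteq[n]$ is a possibly empty family of disjoint pairs in $S$. Define
\[
P_S:=\sum_{\mathcal M\text{ matching of }S}(-s)^{|\mathcal M|}\prod_{j\in S\text{ unmatched}}d_j,\qquad P_\emptyset=1.
\]
Splitting the sum according to the partner of $i$, if it has one, gives
\begin{equation}\label{eq:rec}
P_{T\cup\{i\}}=d_iP_T-s\sum_{j\in T}P_{T\setminus\{j\}},\qquad i\notin T.
\end{equation}
If $\xi$ is a centred Gaussian of variance $s$, then $\E(\ii\xi)^k$ is the total weight of the perfect matchings of $k$ points, each pair having weight $-s$. Hence
\begin{equation}\label{eq:int}
P_{[n]}=\E\prod_{j=1}^n(d_j+\ii\xi).
\end{equation}

\begin{lemma}\label{lem:moments}
We have
\[
\E\det(D-W)=P_{[n]},\qquad\E\det(D-W)^2=\sum_{S\subseteq[n]}(|S|+1)!\,s^{|S|}\,P_{[n]\setminus S}^2.
\]
\end{lemma}

\begin{proof}
We may replace $-W$ by $W$. To a cycle $c$ we associate the variable
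\[
w_c:=\begin{cases}
W_{ii}&c=(i),\\
s-W_{ij}^2&c=(i\,j),\\
(-1)^{k-1}W_{i_1i_2}W_{i_2i_3}\cdots W_{i_ki_1}&c=(i_1\,\dots\,i_k),\ k\geq3.
\end{cases}
\]
For $\sigma\in\Sym(S)$ let $w_\sigma$ be the product of the $w_c$ over the cycles of $\sigma$, with $w_\sigma=1$ if $S=\emptyset$.

Each term of the Leibniz expansion of $\det(D+W)$, sign included, is a product over cycles. In the three cases above the factor is $d_i+w_c$, $-s+w_c$ and $w_c$ respectively. Multiply out, and let $S$ be the union of the cycles for which $w_c$ is chosen. The remaining cycles form a matching of $[n]\setminus S$, so
\begin{equation}\label{eq:chaos}
\det(D+W)=\sum_{S\subseteq[n]}P_{[n]\setminus S}\sum_{\sigma\in\Sym(S)}w_\sigma.
\end{equation}

The entries $W_{ij}$, $i\leq j$, are independent, and $1$, $W_{ij}$, $s-W_{ij}^2$ are orthogonal for $i<j$, as are $1$ and $W_{ii}$. Thus for $\sigma\in\Sym(S)$ and $\pi\in\Sym(S')$ we have $\E[w_\sigma w_\pi]=0$ unless the two products consist of the same factors. This happens exactly when $S'=S$ and $\pi$ is obtained from $\sigma$ by reversing some cycles of length at least $3$, and then $w_\pi=w_\sigma$. In particular $\E w_\sigma=0$ for $S\neq\emptyset$, which gives the first formula.

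A cycle of length $k\leq2$ has $\E w_c^2=2s^k$. A cycle of length $k\geq3$ has $\E w_c^2=s^k$ and two orientations. Therefore $\sum_\pi\E[w_\sigma w_\pi]=2^{\mathrm{cyc}(\sigma)}s^{|S|}$, where $\mathrm{cyc}(\sigma)$ is the number of cycles. Finally $\sum_{\sigma\in\Sym([k])}2^{\mathrm{cyc}(\sigma)}=(k+1)!$, since the $j$-th element either forms a new cycle, with weight $2$, or is inserted after one of the $j-1$ earlier ones. Squaring \eqref{eq:chaos} gives the second formula.
\end{proof}

\section{Proof of Theorem \ref{thm:GOE}}\label{sect:GOE}

By orthogonal invariance we may take $D=\diag(d_1,\dots,d_n)$. For $S\subseteq[n]$ let
\[
f_S(y):=\frac{y^2}{2s}+\sum_{j\in S}\log(d_j-y).
\]
This function is smooth in a neighbourhood of $(-\infty,\bar y]$ and tends to $+\infty$ as $y\to-\infty$. We fix a minimiser $y_S$ of $f_S$ on $(-\infty,\bar y]$, so that $\Phi(D)=f_{[n]}(y_{[n]})$.

\begin{lemma}\label{lem:min}
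For $T\subseteq S\subseteq[n]$ we have $0\leq y_T\leq y_S$ and
\begin{equation}\label{eq:crit}
s\sum_{j\in S}\frac1{d_j-y_S}=y_S,\qquad s\sum_{j\in S}\frac1{(d_j-y_S)^2}\leq1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:A} we have $f_S'(\bar y)\geq0$. Hence $f_S'(y_S)=0$, even if $y_S=\bar y$. Then $f_S''(y_S)\geq0$, as otherwise $y_S$ would be a strict local maximum. These two relations are \eqref{eq:crit}, and the first shows that $y_S\geq0$.

Let $T\subsetneq S$. Adding $f_S(y_S)\leq f_S(y_T)$ and $f_T(y_T)\leq f_T(y_S)$ gives $(f_S-f_T)(y_S)\leq(f_S-f_T)(y_T)$. Since $f_S-f_T$ is strictly decreasing, $y_T\leq y_S$.
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{prop:ratio}
For all $S\subseteq[n]$,
\begin{equation}\label{eq:ratio}
P_S\geq e^{f_S(y_S)}\qquad\text{and}\qquad P_S\geq(d_i-y_S)P_{S\setminus\{i\}}\quad\text{for every }i\in S.
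\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|S|$. For $S=\emptyset$ we have $y_S=0$ and $P_S=1$. Otherwise let $i\in S$ and $T:=S\setminus\{i\}$. By \eqref{eq:rec}, the induction hypothesis and \eqref{eq:crit},
\[
P_S=d_iP_T-s\sum_{j\in T}P_{T\setminus\{j\}}\geq\Big(d_i-s\sum_{j\in T}\frac1{d_j-y_T}\Big)P_T=(d_i-y_T)P_T.
\]
As $P_T>0$ and $y_T\leq y_S$, the second inequality follows. For the first,
\[
(d_i-y_T)P_T\geq(d_i-y_T)e^{f_T(y_T)}=e^{f_S(y_T)}\geq e^{f_S(y_S)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GOE}]
The case $n=0$ is trivial, so let $n\geq1$. The first inequality in \eqref{eq:GOE} follows from Lemma \ref{lem:moments} and Proposition \ref{prop:ratio}, and only the last one remains to be proved. Put $y:=y_{[n]}$ and $x_j:=(d_j-y)^{-1}$, so that $s\sum_jx_j^2\leq1$ by \eqref{eq:crit}.

Iterating \eqref{eq:ratio}, and using that $y_T\leq y$ for all $T$, we get $0<P_{[n]\setminus S}\leq P_{[n]}\prod_{j\in S}x_j$. Lemma \ref{lem:moments} then yields
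\begin{equation}\label{eq:second}
\frac{\E\det(D-W)^2}{P_{[n]}^2}\leq\sum_{k=0}^n(k+1)\,k!\sum_{|S|=k}\prod_{j\in S}sx_j^2
\leq\sum_{k=0}^n(k+1)\Big(s\sum_{j=1}^nx_j^2\Big)^k\leq\frac{(n+1)(n+2)}2.
\end{equation}

To bound $P_{[n]}$ we shift the contour of the Gaussian integral \eqref{eq:int} from $\R$ to $\R+\ii y$. This gives
\[
P_{[n]}=e^{y^2/2s}\,\E\Big[e^{-\ii y\xi/s}\prod_{j=1}^n(d_j-y+\ii\xi)\Big]
\leq e^{\Phi(D)}\,\E\prod_{j=1}^n(1+\xi^2x_j^2)^{1/2}
\leq e^{\Phi(D)}\,\E\Big(1+\frac{\xi^2}{sn}\Big)^{n/2},
\]
where the last step is the inequality of arithmetic and geometric means. Substituting $\xi=\sqrt{sn}\,r$ and using $(1+r^2)e^{-r^2}\leq1$, we see that the last expectation equals
\[
\sqrt{\frac n{2\pi}}\int_\R\big((1+r^2)e^{-r^2}\big)^{n/2}dr\leq\sqrt{\frac n{2\pi}}\int_\R(1+r^2)^{1/2}e^{-r^2/2}dr\leq\sqrt{2n},
\]
by Jensen's inequality. Together with \eqref{eq:second} this gives
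\[
\E\det(D-W)^2\leq n(n+1)(n+2)e^{2\Phi(D)}\leq(n+1)^3e^{2\Phi(D)}.\qedhere
\]
\end{proof}

\section{The Bray-Moore formula and the submatrices of $D_N(m)$}\label{sect:minors}

From now on $m\in(-1,1)^N\setminus\{0\}$, $\Upsilon:=\Upsilon(\beta,m)$ and
\[
s:=\frac{2\beta^2}N,\qquad\bar y:=2\beta^2(1-Q),\qquad\Lambda:=\|D_N(m)\|_{\rm op}\geq1.
\]
Since $D_N(m)-\bar y=\diag(\{(1-m_i^2)^{-1}\}_{i\in[N]})$, we have
\begin{equation}\label{eq:onsager}
D_N(m)-\bar y\geq I,\qquad s\Tr(D_N(m)-\bar y)^{-1}=\frac{2\beta^2}N\sum_{i=1}^N(1-m_i^2)=\bar y.
\end{equation}
So \eqref{eq:A} holds, and the substitution $y=2\beta^2g$ shows that $\Phi(D_N(m))=N\Upsilon$.

\begin{lemma}\label{lem:minors}
Let $N\geq2$, let $D$ be the matrix of $D_N(m)$ in a deterministic orthonormal basis, and let $W$ be an $N\times N$ GOE of variance $s$. For $k=1,2$ the quantity $A_k:=\E|\det(W^{(k)}-D^{(k)})|$ satisfies
\[
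\Lambda^{-k}e^{N\Upsilon}\leq A_k\leq N^{3/2}e^{N\Upsilon}.
\]
\end{lemma}

\begin{proof}
Let $d_1\leq\dots\leq d_N$ and $d_1'\leq\dots\leq d_{N-k}'$ be the eigenvalues of $D$ and $D^{(k)}$. By Cauchy interlacing, $d_j\leq d_j'\leq d_{j+k}$. Hence $D^{(k)}$ satisfies \eqref{eq:A} with the same $s$ and $\bar y$. For $y\in[0,\bar y]$ we have $1\leq d_j-y\leq\Lambda$ by \eqref{eq:onsager}, so interlacing also gives
\[
\Lambda^{-k}\det(D-y)\leq\det(D^{(k)}-y)\leq\det(D-y).
\]
The minima defining $\Phi(D)$ and $\Phi(D^{(k)})$ are attained in $[0,\bar y]$. Thus $N\Upsilon-k\log\Lambda\leq\Phi(D^{(k)})\leq N\Upsilon$, and we conclude by Theorem \ref{thm:GOE} with $n=N-k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

Choose an orthonormal basis $e_1,\dots,e_N$, depending only on $m$ and $v$, such that
\[
e_1=\frac m{\|m\|_2},\qquad\frac v{\|m\|_2}=ae_1+be_2
\]
for some $a,b\in\R$. If $N=1$ the second term is absent and we set $b=0$. By \eqref{eq:v},
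\begin{equation}\label{eq:kappa}
\kappa(m)=|a|+b^2.
\end{equation}
We write $W$ and $D$ for the matrices of $W$ and $D_N(m)$ in this basis. The former is again a GOE of variance $s$.

\begin{lemma}\label{lem:repr}
Given $\nabla\FTAP(m)=0$, we have $\nabla^2\FTAP(m)\,m=v$. For $N\geq2$ the matrix $W^{(1)}$ is conditionally still a GOE of variance $s$, and
\begin{equation}\label{eq:repr}
\det\nabla^2\FTAP(m)=a\det(W^{(1)}-D^{(1)})-b^2\det(W^{(2)}-D^{(2)}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:grad} the conditioning prescribes the vector $Wm$, and inserting its value in \eqref{eq:hess} gives $\nabla^2\FTAP(m)\,m=v$. In the new basis we are conditioning on the first row and column of $W$, which are independent of $W^{(1)}$. The first column of the Hessian is $(a,b,0,\dots,0)^T$. The rank-one term in \eqref{eq:hess} affects only the $(1,1)$ entry, so the lower right block is $W^{(1)}-D^{(1)}$. Expanding along the first row and column gives \eqref{eq:repr}.
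\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
If $N=1$ then $\cE(m)=|a|=\kappa(m)$. The claim follows because $0\leq\Upsilon\leq\log\Lambda$, where the upper bound comes from taking $g=0$ in \eqref{eq:Ups}.

Let $N\geq2$. By \eqref{eq:repr} we have $\cE(m)\leq|a|A_1+b^2A_2$, so the upper bound follows from \eqref{eq:kappa} and Lemma \ref{lem:minors}.

For the lower bound we must exclude a cancellation between the two terms of \eqref{eq:repr}. Given all the other entries, \eqref{eq:repr} is an affine function of $W_{22}$ with slope $a\det(W^{(2)}-D^{(2)})$. Since $W_{22}$ is symmetric, for all real $p,q$ we have
\[
\E|pW_{22}+q|\geq|p|\,\E|W_{22}|=2|p|\sqrt{s/\pi}\geq|p|\sqrt s.
\]
This and the triangle inequality in \eqref{eq:repr} give, respectively,
\[
\sqrt s\,|a|A_2\leq\cE(m),\qquad b^2A_2\leq\cE(m)+|a|A_1.
\]
By Lemma \ref{lem:minors} we have $1+A_1/A_2\leq2N^{3/2}\Lambda^2$. Therefore
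\[
\kappa(m)A_2\leq\cE(m)+|a|(A_1+A_2)\leq\Big(1+\frac{1+A_1/A_2}{\sqrt s}\Big)\cE(m)\leq\Big(1+\frac2\beta\Big)N^2\Lambda^2\,\cE(m),
\]
and it remains to insert $A_2\geq\Lambda^{-2}e^{N\Upsilon}$.
\end{proof}

\begin{proof}[Proof of (i) and (iii)]
Under \eqref{eq:cutoff} we have $\Lambda\leq(1+2\beta^2)e^{\alpha\sqrt N}$. Taking logarithms in \eqref{eq:main} and using $\log N\leq\sqrt N$ gives (i). Next, let
\[
L(m):=-\frac1N\sum_{i=1}^N\log(1-m_i^2)\geq0.
\]
The choice $g=0$ in \eqref{eq:Ups} gives $\Upsilon\leq\log(1+2\beta^2)+L(m)$. Now (iii) follows from \eqref{eq:main} and $N^{3/2}\leq2^N$.
\end{proof}

By \eqref{eq:kappa} we have $\kappa(m)\geq0$, with equality exactly when $v=0$. In that case $m$ lies in the kernel of the conditioned Hessian, by Lemma \ref{lem:repr}. So the following lemma proves (ii) and completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:finite}
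For each $N$, the vector $v$ vanishes at only finitely many $m\in(-1,1)^N\setminus\{0\}$.
\end{lemma}

\begin{proof}
By the symmetry $(m,h)\mapsto(-m,-h)$ we may assume $h\geq0$. We have
\[
v_i=\atanh m_i-h-\frac{m_i}{1-m_i^2}+\lambda m_i,\qquad\lambda:=4\beta^2Q(m).
\]
So $v_i=0$ means that either $m_i=h=0$, or $m_i\neq0$ and $U(m_i)=\lambda$, where
\[
U(x):=\frac1{1-x^2}-\frac{\atanh x-h}{x}=\frac hx+\sum_{k\geq1}\frac{2k}{2k+1}x^{2k}.
\]
We will cover all solutions $(m,\lambda)$ by finitely many real analytic curves $t\mapsto(m(t),\lambda(t))\in(-1,1)^N\times\R$, each defined on an open interval at both ends of which $|\lambda(t)|\to\infty$. This suffices. Indeed, on each curve the analytic function $\lambda(t)-4\beta^2Q(m(t))$ diverges at both ends, and so has finitely many zeros.

If $h=0$, then $U$ is even, analytic on $(-1,1)$, and strictly increasing to $+\infty$ on $[0,1)$. We take the curves $\lambda(t)=U(t)$, $m_i(t)\in\{0,t,-t\}$, for $t\in(-1,1)$.

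Let $h>0$. On $(-1,0)$ we have $U'<0$ and $U$ has range $\R$, so it has an analytic inverse $\chi:\R\to(-1,0)$. The solutions with all coordinates negative lie on the curve $\lambda(t)=t$, $m_i(t)=\chi(t)$, for $t\in\R$.

On $(0,1)$ we have $U''>0$, and $U\to+\infty$ at both ends. Let $\lambda_0=U(x_0)$ be the minimum. As $U''(x_0)>0$, the map $x\mapsto\sgn(x-x_0)\sqrt{U(x)-\lambda_0}$ is an analytic bijection from $(0,1)$ to $\R$ with positive derivative. Let $\psi$ be its inverse. A solution with a positive coordinate has $\lambda\geq\lambda_0$, and hence lies on one of the curves
\[
\lambda(t)=\lambda_0+t^2,\qquad m_i(t)\in\{\chi(\lambda_0+t^2),\,\psi(t),\,\psi(-t)\},\qquad t\in\R.\qedhere
\]
\end{proof}

We end with two comments on the formulation in \cite{BCG}. The first concerns the constant $C_\beta:=2\log(16\beta(1+\beta^2))$ in \eqref{eq:theirs}. The function $C_\beta-\beta^2$ is increasing on $(0,1/11]$ and changes sign there. Let $\beta_0\approx0.0624$ be its zero.

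\begin{proposition}\label{prop:constant}
Let $\alpha>0$, and consider the points $m\in(-1,1)^N\setminus\{0\}$ violating \eqref{eq:cutoff}. The bound \eqref{eq:theirs} holds at all of them for every $N$ if $\beta\geq1/11$, and for $N\geq N_0(\alpha)$ if $\beta_0\leq\beta<1/11$. If $\beta<\beta_0$, it fails at one of them for every large $N$.
\end{proposition}

\begin{proof}
For $\beta\geq1/11$ we have $2+4\beta^2\leq256\beta^2\leq e^{C_\beta}$, and (iii) applies.

Let $\beta<1/11$. By \eqref{eq:onsager} the function minimised in \eqref{eq:Ups} is stationary at $g=1-Q$. Its second derivative on $g\leq1-Q$ is at least $2\beta^2(1-2\beta^2)>0$. Hence $\Upsilon=\beta^2(1-Q)^2+L(m)$.

If \eqref{eq:cutoff} fails, then $NL(m)\geq\alpha\sqrt N-\log2$, so $\frac32\log N\leq16NL(m)$ for $N\geq N_0(\alpha)$. By \eqref{eq:main},
\[
\frac1N\log\cE(m)\leq\frac1N\log\kappa(m)+\beta^2+17L(m),
\]
which gives \eqref{eq:theirs} for $\beta\geq\beta_0$.

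For $\beta<\beta_0$ take $m=(m_1,0,\dots,0)$ with $e^{-2\alpha\sqrt N}<1-m_1<e^{-\alpha\sqrt N}$ and $\kappa(m)>0$, which is possible by (ii). Then $Q\to0$ and $L(m)\to0$ as $N\to\infty$. By (i), applied with $2\alpha$, we get $\frac1N\log(\cE(m)/\kappa(m))\to\beta^2>C_\beta$, and so \eqref{eq:theirs} fails for large $N$.
\end{proof}

\begin{remark}\label{rmk:norm}
In \cite[(1.4), (1.5)]{BCG} the matrix $W$ is written as $\beta/\sqrt N$ times a GOE of variance $1$. However, $\Upsilon$ and the semicircle law used in \cite[Section 5]{BCG} correspond to the variance $2\beta^2/N$, which is the one matching the Onsager term of \eqref{eq:FTAP}. We have adopted the latter, and the statement forces this choice. Indeed, if $W$ has variance $s=\beta^2/N$ in \eqref{eq:grad} and \eqref{eq:hess}, then \eqref{eq:A} still holds. Our proof then gives Theorem \ref{thm:main} with $2\beta^2g^2$ in place of $\beta^2g^2$ in \eqref{eq:Ups}, and this is a strictly larger exponent.
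\end{remark}

\end{document}
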